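\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\begin{document}

\begin{center}
{\large\bf UNIQUENESS OF THE ``MINUS C'' SYMMETRY\\[1mm]
IN CLASSICAL AND QUANTUM THEORIES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
It is proved that the inversion $c\to-c$, with $x^0$, ${\bf x}$, the
potential and the other constants fixed, forces the charge conjugation of a
Dirac particle in every smooth nonzero electromagnetic field. Any continuous
map of solutions which realizes the inversion and keeps the probability
density is $\psi\to\gamma^5\gamma^2\psi^*$ up to a phase. Neither linearity
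nor locality is assumed. The reason is that almost every solution is
determined, up to explicit transformations, by its density in an arbitrarily
small region of space-time. The latter result is also proved for the free
Maxwell field and for fermion multiplets in Yang--Mills and Higgs backgrounds.
\end{abstract}

\section{Introduction}
\label{s1}

Of the discrete transformations $P$, $T$ and $C$, only the charge conjugation
is not defined by a change of the space-time variables. Kotel'nikov proposed
to associate it with the inversion $Q$: $c\to-c$ of the speed of light
\cite{K1,K2,K3}. In \cite{K2} the inversion acts on the Dirac function by a
constant matrix. In \cite{K1} it is accompanied by $\hbar\to-\hbar$ and is
sought in the form $\psi\to U_Q\overline\psi{}^{\,T}$. The matrix $U_Q$ turns
out to be that of the charge conjugation, and so $C$ is interpreted as a
consequence of the ``minus c'' symmetry. The conjugation of the wave function,
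however, is part of this ansatz. The argument does not exclude other
realizations of the inversion.

Below we make no ansatz. We require only that the transformation keep the
density: $\psi^\dagger\psi$ for the electron and ${\bf E}^2+{\bf H}^2$ for the
electromagnetic field. Wigner's theorem \cite{Bar} does not apply, since
transition probabilities are not assumed to be preserved. Nonlinear
transformations which keep the density were studied by Doebner, Goldin and
Nattermann \cite{DGN} and, for the Dirac equation, by Doebner and Zhdanov
\cite{DZ}, under an assumption of locality.

Without locality one has to know how far the density determines a solution.
This is a dynamical form of Pauli's problem. A Dirac spinor is fixed up to a
phase by all its bilinear covariants \cite{Cra}, and a Maxwell field is fixed
up to a duality rotation by its whole energy-momentum tensor \cite{Rai}. Here
only one component is given. For the Schr\"odinger equation on a line the
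density does suffice, as was shown by Jaming \cite{Jam} for free motion and by
Pineau, Ramos and Taylor \cite{PRT} for a wide class of potentials. In two or
more dimensions there are counterexamples \cite{PRT}. For the related problem
of recovering the spinor from the potential in the coupled Maxwell--Dirac
system, Akhmeteli \cite{Akh} obtained computational evidence from truncated
power series. We know of no uniqueness theorem for the density of the Dirac or
Maxwell field in three dimensions.

The aim of this work is to prove such a theorem and to deduce from it all
possible realizations of the ``minus c'' symmetry. The proof uses the counting
of Taylor coefficients, familiar from the formal theory of differential
equations, and a Liouville argument of the kind used in twistor theory
\cite{War}.

\section{Transformations which keep the density}
\label{s2}

Let $W={\rm Sym}^s(\C^2)\otimes\C^\nu$, where $s=1$ or $2$. We regard $W$ as a
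real space of dimension $N$ with the scalar product
$\ip uv={\rm Re}\,u^\dagger v$. The Pauli matrices $\sigma^j$ act on the first
spinor index, and complex $\nu\times\nu$ matrices act on $\C^\nu$. The metric
is ${\rm diag}(+,-,-,-)$. On an open set $X\subset\R^4$ consider the equation
\begin{equation}
\label{eq}
(D_0+\sigma^jD_j+M)\psi=0,\qquad D_a=\partial_a+\cA_a .
\end{equation}
For $s=1$ the $\cA_a(x)$ are arbitrary smooth anti-Hermitian $\nu\times\nu$
matrices, and $M(x)$ is an arbitrary smooth real-linear operator anticommuting
with the $\sigma^j$. This describes $\nu$ Weyl fields in a Yang--Mills and
Higgs background. The Dirac equation has $\nu=2$. For $s=2$ we put
$\cA_a=M=0$, which gives $\nu$ free Maxwell fields.

Fix a second, primed, equation with the same $s,\nu$ and with coefficients
$\cA'_a,M'$. Throughout, $O\subset X$ is a nonempty connected open set. An
{\it equivalence} on $O$ is a smooth function $G:O\to U(\nu)$ such that
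\begin{equation}
\label{equiv}
\partial_aG+\cA'_aG-G\cA_a=0,\qquad M'G=GM .
\end{equation}
A {\it partner} on $O$ of a solution $\psi$ of (\ref{eq}) is a smooth solution
$\psi'$ of the primed equation with $|\psi'|^2=|\psi|^2$ on $O$. Clearly
$G\psi$ is a partner for every equivalence $G$.

As the space of states we take any Fr\'echet space $\cS$ of solutions of
(\ref{eq}) which is continuously embedded in $C^\infty(X)$ and whose elements
realize, at each point, all Taylor polynomials of local solutions. One example
is the space of all smooth solutions on $X=\R^4$. Another, for $s=1$, is the
common domain of all powers of a self-adjoint time-independent Hamiltonian
whose coefficients are smooth outside finitely many points, as in the Coulomb
field. These points are omitted from $X$. The states are then smooth by
elliptic regularity, and at each time they include all smooth data with
compact support away from these points.

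A closed subset of $\cS$ is called {\it thin} if it meets every translate of
some finite-dimensional subspace in a set of Lebesgue measure zero. A property
holds for {\it almost all} $\psi$ if it holds outside a countable union of
thin sets. Such $\psi$ are prevalent in the sense of \cite{HSY}. They are also
dense, by Baire's theorem, since a thin set has no interior.

\begin{theorem}
\label{main}
For almost all $\psi\in\cS$, every partner of $\psi$ on every $O$ has the form
$\psi'=G\psi$, where $G$ is an equivalence on $O$.
\end{theorem}

\begin{corollary}
Let a map $Q$ assign to each $\psi\in\cS$ a partner on $O$, and let $Q$ be
continuous as a map into distributions. Then for every $\psi\in\cS$ there is
an equivalence $G_\psi$ with $Q\psi=G_\psi\psi$.
\end{corollary}

\begin{proof}
Choose $\psi_n\to\psi$ for which Theorem \ref{main} holds, so that
$Q\psi_n=G_n\psi_n$. The solutions of (\ref{equiv}) form a finite-dimensional
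space and are determined by their value at one point. Since $U(\nu)$ is
compact, a subsequence of the $G_n$ converges locally uniformly to an
equivalence $G_\psi$.
\end{proof}

If $c$ is changed to $c'$ at fixed $t$, the matrices $\sigma^j$ in the primed
equation acquire the factor $\lambda=c'/c$. The next statement singles out
$c'=\pm c$.

\begin{theorem}
\label{speed}
Replace $\sigma^j$ by $\lambda\sigma^j$ in the primed equation, with real
$\lambda\ne0,\pm1$. Then almost all $\psi\in\cS$ have no partner on any $O$.
\end{theorem}

\section{Determination of a solution by its density}
\label{s3}

In this section we prove Theorems \ref{main} and \ref{speed}. In local
arguments the point under consideration is taken as the origin.

\subsection{Plane waves and Taylor polynomials}

For a covector $k$ put $\sigma(k)=k_0+\sigma^jk_j$ and $D_k=k^aD_a$. Null
covectors are always nonzero. For real null $k$ the $2\times2$ matrix
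$\sigma(k)$ has a one-dimensional kernel $\C\pi$, and every $\pi\neq0$ occurs.
The kernel of $\sigma(k)$ in $W$ is
\[
\Pi_k=\pi^{\otimes s}\otimes\C^\nu,\qquad \dim_\R\Pi_k=\kappa:=2\nu .
\]
These spaces span $W$, even if $k$ is restricted to a dense subset of the
cone. A $\nu\times\nu$ matrix commutes with the orthogonal projector $P_k$
onto $\Pi_k$ and is determined by its restriction to $\Pi_k$. For complex $k$
we extend all real-linear and bilinear expressions to $W_\C=W\otimes_\R\C$ and
write $\Pi_k^\C$ for the kernel. For every complex null $k$ it has complex
dimension $\kappa$; see (\ref{pik}) below.

Let $J_n$ be the space of Taylor polynomials of order $n$ of local solutions
of (\ref{eq}), and $J_n'$ the same for the primed equation. The kernel $h_n$
of the truncation $J_n\to J_{n-1}$ consists of all homogeneous polynomials
$\phi$ of degree $n$ with $\sigma(\partial)\phi=0$. For $s=1$ this is seen by
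solving the Cauchy problem with the data $\phi|_{x^0=0}$; for $s=2$ such
$\phi$ are exact solutions. They satisfy $\Box\phi=0$. Counting the Cauchy
data, which for $s=2$ are divergence-free vector fields, gives
\begin{equation}
\label{hn}
\dim h_n=\kappa(n+1)(n+s+1).
\end{equation}
The space $h_n$ contains $(l_ax^a)^nu$ for real null $l$ and $u\in\Pi_l$.
Consequently, for any complex $k\ne0$ the map
\begin{equation}
\label{onto}
J_n\otimes\C\to W_\C^{\,n+1},\qquad
\psi\mapsto\big(D_k^r\psi(0)\big)_{0\le r\le n},
\end{equation}
is onto. Indeed, an element with lowest term $(l_ax^a)^ru$ has zero entries
before the $r$-th, the $r$-th entry is $r!\,(k^al_a)^ru$, and $k^al_a\ne0$ for
a dense set of $l$.

We use the following facts about semialgebraic sets \cite{BCR}. The image of
such a set under a linear map is semialgebraic and has no greater dimension.
The dimension of the set is at most that of the image plus the largest
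dimension of a fibre. A semialgebraic subset of $\R^m$ of dimension less than
$m$ lies in the zero set of a nonzero polynomial.

\begin{lemma}
\label{count}
Let $E_n$ be either $J_n'$ or a fixed finite-dimensional space. For large $n$
let $Z_n\subset J_n\times E_n$ be semialgebraic sets such that truncation maps
$Z_n$ into $Z_{n-1}$ with fibres of dimension less than $\dim h_n$. Then there
is an $n$ such that, for almost all $\psi$, the Taylor polynomial of $\psi$
lies outside the projection of $Z_n$ to $J_n$.
\end{lemma}

\begin{proof}
Summation gives $\dim Z_n\le\dim J_n-n+{\rm const}$. For large $n$ the
projection therefore lies in the zero set of a nonzero polynomial. The inverse
image of this zero set under the continuous linear surjection $\cS\to J_n$ is
thin.
\end{proof}

\begin{lemma}
\label{poly}
Let $T(k)$ be a real matrix with $L$ columns, each row of which is a
homogeneous polynomial in $k$ of degree at most $d$. Suppose that
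$\dim\ker T(k)\le b$ for one real null $k$. Then the homogeneous polynomials
$w$ of degree $n$ with $\Box w=0$ and $T(\partial)w=0$ form a space of
dimension at most $b(n+1)^2+2L^2d(n+1)$.
\end{lemma}

\begin{proof}
Choose a minor $\delta(k)$ of size $L-b$ which is nonzero at the given $k$. It
is homogeneous of degree $d'\le Ld$ and is not divisible by the irreducible
polynomial $k^ak_a$. Each of the $b$ components of $w$ outside the minor
satisfies the wave equation and so lies in a space of dimension $(n+1)^2$. If
these components vanish, Cramer's rule shows that each remaining component is
annihilated by both $\Box$ and $\delta(\partial)$. The polynomials with this
property form the dual of the degree $n$ part of $\R[k]/(k^ak_a,\delta)$.
Since $\R[k]/(k^ak_a)$ has no zero divisors, this part has dimension
$(n+1)^2-\max(n+1-d',0)^2\le2d'(n+1)$.
\end{proof}

\subsection{Consequences of the equality of densities}

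The starting point is that each application of the wave operator to the
density raises the order in $\psi$ by one only.

\begin{lemma}
\label{box}
For each $r\ge0$ there is a bilinear differential expression
\[
B_r(\psi,\chi)=2^r\ip{D^{a_1}\cdots D^{a_r}\psi}{D_{a_1}\cdots D_{a_r}\chi}
+(\mbox{terms of order $<r$ in each argument})
\]
such that $\Box^r|\psi|^2=B_r(\psi,\psi)$ for all solutions of (\ref{eq}).
\end{lemma}

\begin{proof}
Apply $D_0-\sigma^jD_j-M$ to (\ref{eq}). Since $M$ anticommutes with
$\sigma^j$, the first-order terms cancel, and $D^aD_a\psi=U\psi$ with $U$ of
order zero. For any differential operators $L_1,L_2$,
\[
\Box\ip{L_1\psi}{L_2\psi}=2\ip{D^aL_1\psi}{D_aL_2\psi}
+\ip{D^aD_aL_1\psi}{L_2\psi}+\ip{L_1\psi}{D^aD_aL_2\psi}.
\]
Substitute $D^aD_aL_i\psi=L_iU\psi+[D^aD_a,L_i]\psi$. The order of this
expression exceeds that of $L_i$ by at most one. If
$L_i=D_{a_1}\cdots D_{a_r}$, the order is at most $r$, because $[D_a,D_b]$ has
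order zero. Induction on $r$ completes the proof.
\end{proof}

Define linear functionals $p_r(k)$, homogeneous of degree $r$ in $k$, by
\[
p_r(k)u=\ip{D_k^r\psi(0)}{u},
\]
and define $p_r'(k)$ in the same way from $D'$ and $\psi'$. For $\phi\in h_n$
and $n>r$ the form of $B_r$ gives
\begin{equation}
\label{var}
B_r(\psi+\phi,\psi+\phi)-B_r(\psi,\psi)
=2^{r+1}p_r(\partial)\phi+O(|x|^{n-r+1}).
\end{equation}
From now on $R=\kappa+2$.

\begin{lemma}
\label{rank}
Almost all $\psi$ have the following two properties.

{\rm(a)} At each point of an open dense subset of $X$ containing the rational
points, and for every complex null $k$, the functionals
$p_0(k),\dots,p_{R-1}(k)$ have no common zero in $\Pi_k^\C\setminus\{0\}$.

{\rm(b)} If $\psi'$ is a partner on $O$, then at each point of $O$ and for
every complex null $k$ the space
\[
K(k)=\{(u,u')\in\Pi_k^\C\times\Pi_k^\C:\
p_r(k)u=p'_r(k)u',\ 0\le r\le R\}
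\]
has dimension at least $\kappa$.
\end{lemma}

\begin{proof}
(a) Fix a rational point. For given $k$ the functionals, restricted to
$\Pi_k^\C$, form a $(\kappa+2)\times\kappa$ matrix. By (\ref{onto}) this
matrix is a surjective linear function on $J_{R-1}\otimes\C$. The matrices of
rank less than $\kappa$ have codimension $3$, whereas the complex null
directions form a quadric of dimension $2$. Hence the polynomials for which
the rank drops for some $k$ lie in a proper algebraic subset of
$J_{R-1}\otimes\C$. Its real points form a proper algebraic subset of
$J_{R-1}$. Thus (a) holds at all rational points for almost all $\psi$. The
condition is open in $x$, since the quadric is compact.

(b) Fix a rational point. For $n\ge R$ let $Z_n$ consist of the pairs
$(z,z')\in J_n\times J'_n$ such that
\[
B_r(z,z)-B'_r(z',z')=O(|x|^{n-r+1}),\qquad 0\le r\le R,
\]
and such that $\dim K(k)<\kappa$ for some real null $k$. These sets are
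semialgebraic, and truncation maps $Z_n$ into $Z_{n-1}$. For $n>R$ the
functionals $p_r,p'_r$ are constant on each fibre. By (\ref{var}) the
difference $(\phi,\phi')$ of two points of one fibre satisfies
\begin{equation}
\label{fibre}
\sigma(\partial)\phi=\sigma(\partial)\phi'=0,\qquad
p_r(\partial)\phi=p'_r(\partial)\phi',\quad 0\le r\le R .
\end{equation}
The kernel of the symbol of this system is $K(k)$. By Lemma \ref{poly} the
fibres have dimension at most $(\kappa-1)(n+1)^2+O(n)$, uniformly. By
(\ref{hn}) this is less than $\dim h_n$ for large $n$, so Lemma \ref{count}
applies.

If a partner violated (b) at this point for a real $k$, then by Lemma
\ref{box} the Taylor polynomials of $(\psi,\psi')$ would lie in every $Z_n$.
Thus, for almost all $\psi$, (b) holds at all rational points of $O$ and for
all real null $k$. Now (b) expresses the vanishing of certain minors of the
symbol of (\ref{fibre}). They are continuous in $x$ and polynomial in $k$, and
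a polynomial which vanishes on the real cone vanishes on the complex cone.
This proves (b) in full.
\end{proof}

\subsection{The complex light cone}

\begin{lemma}
\label{liou}
At a point where {\rm(a)} and {\rm(b)} hold there is a complex $\nu\times\nu$
matrix $G$ such that, for all real null $k$,
\begin{equation}
\label{G}
P_k(D'_k)^r\psi'=G\,P_kD_k^r\psi,\qquad 0\le r\le R .
\end{equation}
\end{lemma}

\begin{proof}
By (a) the projection $(u,u')\mapsto u'$ is injective on $K(k)$, and by (b) it
is onto $\Pi_k^\C$. Hence there is a unique endomorphism $\Lambda(k)$ of
$\Pi_k^\C$ with
\begin{equation}
\label{Lam}
p'_r(k)=p_r(k)\Lambda(k)\quad\mbox{on }\Pi_k^\C,\qquad 0\le r\le R .
\end{equation}
It depends only on the direction of $k$. By (a) and Cramer's rule the
dependence is holomorphic.

Write $W_\C=W\oplus\overline W$. On the two summands the symbol acts by the
$2\times2$ matrices $\sigma(k)$ and $\sigma(k)^T$, because the Pauli matrices
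are Hermitian. As $k$ runs over the complex null cone, $\sigma(k)$ runs over
all matrices of rank one. Thus $\ker\sigma(k)=\C\pi$ and
$\ker\sigma(k)^T=\C\tilde\pi$ with independent
$\pi,\tilde\pi\in\C^2\setminus\{0\}$, and
\begin{equation}
\label{pik}
\Pi_k^\C=(\pi^{\otimes s}\otimes\C^\nu)\oplus
(\tilde\pi^{\otimes s}\otimes\C^\nu).
\end{equation}
In this decomposition $\Lambda$ has four $\nu\times\nu$ blocks, which are
holomorphic functions of $(\pi,\tilde\pi)$. The diagonal blocks are
homogeneous of degrees $(0,0)$, and the other two of degrees $(s,-s)$ and
$(-s,s)$. A holomorphic function on $\C^2\setminus\{0\}$ extends to the origin
by Hartogs' theorem. It is therefore constant if its degree is zero, and zero
if its degree is negative.

So $\Lambda$ is constant and block diagonal. For real $k$ it is real, since
$p_r(k)$ and $p'_r(k)$ are real. Its two blocks are then complex conjugate,
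that is, $\Lambda$ is induced by one $\nu\times\nu$ matrix acting on $W$. If
we call this matrix $G^\dagger$, then (\ref{Lam}) becomes (\ref{G}).
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We need two more properties of almost all $\psi$.

(c) {\it The real $N\times(N+4)$ matrix $Y(x)$ with the columns
$D_1^r\psi(x)$, $0\le r\le N+3$, has rank $N$ at every point of $X$.}

This is the usual transversality argument. Fix a compact subset of $X$. By
(\ref{onto}) there is a finite-dimensional $V\subset\cS$ on which
$\psi\mapsto Y(x)$ is onto for all $x$ near this subset. The matrices of rank
less than $N$ form finitely many manifolds of codimension at least $5$. Hence,
for $\psi$ in a given translate of $V$, the pairs $(x,\psi)$ at which the rank
drops form manifolds of dimension at most $4+\dim V-5$. Their projection to
the translate has measure zero. The closed set of those $\psi$ for which the
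rank drops somewhere on the compact subset is therefore thin. Countably many
compact subsets cover $X$.

To state the second property, let $\beta\subset X$ be a ball with rational
centre and radius. The complex matrix solutions $G$ of the first equation in
(\ref{equiv}) on $\beta$ form a finite-dimensional space. As $G$ runs over
this space, the functions $|G(x)w|^2-|w|^2$ and the components of
$(M'G-GM)(x)w$ span a finite-dimensional space $\cL_\beta$ of real functions
$f(x,w)$ on $\beta\times W$.

(d) {\it If $f\in\cL_\beta$ and $f(x,\psi(x))=0$ on $\beta$, then
$(\partial_wf)(x,\psi(x))=0$ on $\beta$.}

It suffices to prove the last equality at a fixed rational point. Let $Z_n$
consist of the pairs $(z,f)\in J_n\times\cL_\beta$ with
$f(x,z(x))=O(|x|^{n+1})$ and $v:=(\partial_wf)(0,z(0))\ne0$. Two points of one
fibre differ by some $\phi\in h_n$ with $\ip v\phi=0$. These $\phi$ form a
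proper subspace of $h_n$, because the $\Pi_l$ span $W$. Lemma \ref{count}
gives (d).

Now let $\psi$ satisfy (a)--(d), and let $\psi'$ be a partner on $O$. On an
open dense set $\Omega\subset O$ Lemma \ref{liou} provides a matrix $G(x)$. By
(a) the vectors $P_kD_k^r\psi$, $r<R$, span $\Pi_k$, so (\ref{G}) shows that
$G$ is smooth on $\Omega$. The case $r=0$ of (\ref{G}) gives $\psi'=G\psi$.

Apply $D'_k$ to (\ref{G}) and subtract the same relation for $r+1$. Since
$P_k$ commutes with $D_k$ and $D'_k$, we find
\[
k^a(\partial_aG+\cA'_aG-G\cA_a)\,P_kD_k^r\psi=0,\qquad r<R .
\]
The matrix on the left vanishes on $\Pi_k$ and hence is zero. As the null
vectors span $\R^4$, the first equation in (\ref{equiv}) holds on $\Omega$.

It follows that $Y'=GY$ on $\Omega$, where $Y'$ has the columns
$(D'_1)^r\psi'$. By (c) the formula $G=Y'Y^T(YY^T)^{-1}$, read as an equality
of real operators on $W$, extends $G$ smoothly to $O$. By continuity $G$ is
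everywhere a complex $\nu\times\nu$ matrix which satisfies the first equation
in (\ref{equiv}) and $\psi'=G\psi$.

Comparison of the two field equations now gives $(M'G-GM)\psi=0$, and the
equality of densities gives $|G\psi|^2-|\psi|^2=0$. By (d), applied to the
balls $\beta\subset O$, we obtain $M'G=GM$ and $(G^\dagger G-1)\psi=0$. Since
$\cA_a$ and $\cA'_a$ are anti-Hermitian, $G^\dagger G$ commutes with $D_a$.
Hence $(G^\dagger G-1)Y=0$, and $G$ is unitary by (c). \qed

\subsection{Proof of Theorem \ref{speed}}

After a rescaling of ${\bf x}$, Lemmas \ref{poly} and \ref{box} apply to the
primed equation with $\Box'=\partial_0^2-\lambda^2\nabla^2$ in place of
$\Box$. Since $\Box$ and $\Box'$ commute, a partner satisfies
\[
|\psi|^2=|\psi'|^2,\qquad
(\Box')^{r+1}B_r(\psi,\psi)=\Box^rB'_{r+1}(\psi',\psi'),\quad 0\le r<R .
\]
The last relation has order $3r+2$ in $\psi$, but only $3r+1$ in $\psi'$.

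Fix a rational point and a real null $k$. Let $Z_n$ consist of the pairs
$(z,z')\in J_n\times J'_n$ which satisfy these relations up to $O(|x|^{n+1})$
and $O(|x|^{n-3r-1})$ respectively, and for which $z(0)\ne0$ and (a) holds for
this $k$. Almost all $\psi$ have the last two properties. For large $n$ the
difference of two points of one fibre satisfies
\[
(\Box')^{r+1}p_r(\partial)\phi=0\quad(r<R),\qquad
\ip{z'(0)}{\phi'}=\ip{z(0)}{\phi}.
\]
The symbol of $\Box'$ at $k$ is $(1-\lambda^2)k_0^2\ne0$. Lemma \ref{poly}
with $b=0$ therefore confines $\phi$ to a space of dimension $O(n)$. The
vector $z'(0)$ is nonzero, so it is not orthogonal to all the spaces $\Pi$ of
the primed equation. For fixed $\phi$, Lemma \ref{poly} with $b=\kappa-1$ thus
leaves at most $(\kappa-1)(n+1)^2+O(n)$ dimensions for $\phi'$. By Lemma
\ref{count} almost all $\psi$ have no partner near any rational point. \qed

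\section{The free Maxwell equations}
\label{s4}

Let ${\bf F}={\bf E}+i{\bf H}$ be the Riemann--Silberstein vector \cite{BB}.
The Maxwell equations read
\[
c^{-1}\partial_t{\bf F}+i\,\nabla\times{\bf F}=0,\qquad\nabla\cdot{\bf F}=0 .
\]
They coincide with (\ref{eq}) for $s=2$, $\nu=1$ and the symmetric matrix
$\psi=\sigma^jF^j\sigma^2/\sqrt2$, and $|\psi|^2={\bf E}^2+{\bf H}^2$. The
equivalences are the constant phases. Complex conjugation of ${\bf F}$
reverses the sign of $c$. Theorems \ref{main} and \ref{speed} therefore give
the following statement.

\begin{theorem}
Fix nonzero $c$ and $c'$. For almost every Maxwell field with the constant
$c$, any Maxwell field with the constant $c'$ which has the same energy
density on a connected open set of points $(t,{\bf x})$ satisfies there
\[
c'=c,\quad{\bf F}'=e^{i\theta}{\bf F},\qquad\mbox{or}\qquad
c'=-c,\quad{\bf F}'=e^{i\theta}{\bf F}^*,
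\]
with a constant $\theta$.
\end{theorem}

Thus the inversion at fixed $t$ forces the conjugation of ${\bf F}$. At fixed
$x^0$ the equations do not contain $c$, and the realizations of the inversion
are the duality rotations ${\bf F}\to e^{i\theta}{\bf F}$. The classical
charge conjugation $C_e$ of \cite{K1} is the case $\theta=\pi$. It is allowed,
but for the neutral field it is not singled out. The complex photon function
of \cite{K1} consists of two real Maxwell fields. For it $\nu=2$, and the
equivalences form the group $U(2)$, which contains the complex conjugation of
that function.

\section{The Dirac equation}
\label{s5}

We write the Dirac equation in the standard representation as
\begin{equation}
\label{dirac}
(i\gamma^a\partial_a-q\gamma^aA_a-\mu)\psi=0,\qquad
q=\frac e{\hbar c},\quad\mu=\frac{mc}\hbar\ne0 .
\end{equation}
The charge conjugation is $C\psi=\gamma^2\psi^*$. It is an orthogonal
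involution of $\R^8$ which anticommutes with $i$, $\gamma^a$ and $\gamma^5$.
The primed equation has arbitrary constants $q',\mu'$ and an arbitrary smooth
potential $A'$, in the same coordinates $(x^0,{\bf x})$.

\begin{theorem}
\label{thdirac}
For any smooth $A$ and $A'$ and almost all $\psi\in\cS$, every partner of
$\psi$ on $O$ has the form $\psi'=e^{i\chi(x)}S\psi$, where one of the
following holds on $O$:
\[
\begin{array}{lll}
S=1,&\mu'=\mu,&q'A'_a=qA_a-\partial_a\chi;\\
S=\gamma^5,&\mu'=-\mu,&q'A'_a=qA_a-\partial_a\chi;\\
S=C,&\mu'=\mu,&q'A'_a=-qA_a-\partial_a\chi;\\
S=\gamma^5C,&\mu'=-\mu,&q'A'_a=-qA_a-\partial_a\chi .
\end{array}
\]
The operators $e^{i\chi}S$ in this list are exactly the equivalences.
\end{theorem}

\begin{proof}
Multiplication of (\ref{dirac}) by $-i\gamma^0$ gives
$(D_0+\alpha^jD_j+i\mu\gamma^0)\psi=0$, where $\alpha^j=\gamma^0\gamma^j$ and
$D_a=\partial_a+iqA_a$. Let $\psi_+$ and $\psi_-$ be the upper and lower
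two-spinors. The orthogonal real-linear change of variables
\[
\psi\mapsto\tfrac1{\sqrt2}
\big(\psi_++\psi_-,\ \sigma^2(\psi_+-\psi_-)^*\big)
\]
turns $\alpha^j$ into $\sigma^j$ on both components, and $iqA_a$ into
${\rm diag}(iqA_a,-iqA_a)$. This is (\ref{eq}) with $s=1$, $\nu=2$ and
$M=i\mu\gamma^0$. The group $U(2)$ here is the Pauli--G\"ursey group
\cite{PG}. By Theorem \ref{main} it remains to find the equivalences.

The $2\times2$ matrices $G$ are the real-linear operators which commute with
the $\alpha^j$. In the original variables this eight-dimensional space
consists of the operators
\[
G=g_1+g_2C+\gamma^5(g_3+g_4C),\qquad g_i\in\C .
\]
The operator $i\gamma^0$ commutes with $C$ and anticommutes with $\gamma^5$.
Hence $M'G=GM$ means that $(\mu'-\mu)g_{1,2}=0$ and $(\mu'+\mu)g_{3,4}=0$. As
$\mu\ne0$, either $\mu'=\mu$ and $G=g+g'C$, or $\mu'=-\mu$ and
$G=\gamma^5(g+g'C)$. In both cases
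\[
G^TG=|g|^2+|g'|^2+2g^*g'C ,
\]
where the transpose is taken on $\R^8$. So one of $g,g'$ vanishes and the
other has modulus one. The alternative is the same throughout the connected
set $O$. The first equation in (\ref{equiv}) then becomes the stated relation
between the potentials.
\end{proof}

\subsection{The inversion for a charged particle}

We can now derive the charge conjugation from the inversion.

\begin{theorem}
\label{minusc}
Let $e\ne0$, and let the electromagnetic field $F=dA$ be not identically zero
on $O$. Replace $c$ by $-c$, keeping $x^0,{\bf x},\hbar,m,e$ and $A$. Then for
almost all $\psi$ the only partners on $O$ are
\begin{equation}
\label{result}
\psi'=e^{i\theta}\gamma^5\gamma^2\psi^*,
\end{equation}
with $\theta$ independent of $x$. A continuous map $Q$ as in the Corollary is
given by (\ref{result}) for every $\psi$, with $\theta=\theta(\psi)$.
\end{theorem}

\begin{proof}
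We have $\mu'=-\mu$ and $q'A'=-qA$. In Theorem \ref{thdirac} the case
$S=\gamma^5$ would require $2qA=d\chi$, that is, $F=0$ on $O$. Hence every
equivalence has $S=\gamma^5C$ and $d\chi=0$. The last assertion follows from
the Corollary.
\end{proof}

The same argument settles the other versions of the inversion. In each line of
the table the quantities not mentioned are fixed, and the operator is unique
up to a phase in the sense of Theorem \ref{minusc}.
\[
\begin{array}{lll}
\mbox{Signs reversed}&\mbox{Forced operator}&\mbox{Obtained by an ansatz in}
\\[1mm]
c&\psi\to\gamma^5\gamma^2\psi^*&\\
c,\ m&\psi\to\gamma^2\psi^*&\\
c,\ \hbar,\ eA&\psi\to\gamma^2\psi^*&\mbox{\cite{K1}}\\
c,\ eA&\psi\to\gamma^5\psi&\mbox{\cite{K2}}\\
c,\ \hbar&\psi\to\psi&
\end{array}
\]
The third line is the relation $Q=C$ of \cite{K1}, now proved to be the only
possibility. The last line shows that the reversal of $eA$ is indispensable
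for it. The pair $c\to-c$, $\hbar\to-\hbar$ alone leaves (\ref{dirac})
unchanged and produces no conjugation.

The inversion at fixed $t$ is also covered. In the coordinates
$(ct,{\bf x})$ of the unprimed equation it reverses the sign of $\partial_0$
in the primed one. The function $\gamma^0\gamma^5\psi'$ has the same density
as $\psi'$ and satisfies (\ref{dirac}) with the constants $q',\mu'$ and the
potential $(-A'_0,A'_j)$. Theorem \ref{thdirac} applies to this function.

The words ``almost all'' cannot be omitted. The two ground states
$\psi_\uparrow,\psi_\downarrow$ of the hydrogen atom have the same density.
Hence $\gamma^5C\psi_\downarrow$ is a partner of $\psi_\uparrow$ which is not
of the form (\ref{result}). Redefining $Q$ on this one state shows that the
continuity of $Q$ cannot be omitted either.

\section{Conclusion}
\label{s6}

The transformations of the Maxwell and Dirac fields which keep the density
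have been classified without assumptions of linearity or locality. The
classification has the following consequences.

For a massive charged Dirac particle in any nonzero field, a change of signs
of the constants forces the charge conjugation precisely when it reverses
$eA/\hbar c$. It forces the factor $\gamma^5$ precisely when it reverses
$mc/\hbar$. In this sense $C$ is a necessary consequence of the ``minus c''
symmetry. At fixed $t$ no value of the speed of light other than $\pm c$ is
possible at all.

For a general multiplet the inversion can be realized if and only if the two
backgrounds are related by (\ref{equiv}). For a single charged Weyl field,
with $x^0$, $\hbar$, $e$ and $A$ fixed, this requires $F=0$. The symmetry is
therefore a real restriction on the particle content.

The results concern smooth solutions of the one-particle wave equations, which
are the equations considered in \cite{K1}. The exceptional set in Theorem
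\ref{main} depends on the two equations, and we have not described it
explicitly.

\end{document}
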